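\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the matrix Steinitz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40, secondary 05B20, 15A39}
\keywords{Steinitz lemma, rearrangements of vectors, linear dependencies.}

\maketitle

\begin{abstract}
Consider a $k\times n$ matrix whose entries are vectors of norm at most one in a $d$-dimensional normed space and add up to zero. B\'ar\'any proved that the entries can be permuted within the rows so that, for every $m$, the sum of the first $m$ columns has norm at most $\min\{dk,4d-2\}$. We give a direct proof that needs neither a theorem on signs nor a transference argument, only one count of equations and unknowns. It also lowers the bound to $\min\{dk,2d\}$.
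\end{abstract}

\section{Introduction}

Fix positive integers $d,k,n$ and a norm $\|\cdot\|$ on $\R^d$ with unit ball $K$. We write $[n]=\{1,\ldots,n\}$, and $\A(K)$ for the set of $k\times n$ matrices $A=\{a_i^j\}$ with entries in $K$; here $j\in[k]$ is the row and $i\in[n]$ is the column. The partial sums of $A$ are
\[
\sigma_m(A)=\sum_{j=1}^k\sum_{i=1}^m a_i^j,\qquad m\in[n].
\]
A {\sl row-permuted copy} of $A$ is obtained by reordering the entries inside each row, with a separate permutation for each row. Given that $\sigma_n(A)=0$, the problem is to find such a copy with small partial sums.

\medskip
For $k=1$ this is the subject of the Steinitz lemma \cite{Stein}, and Grinberg and Sevastyanov \cite{GS} proved that the bound $d$ can be achieved. Applied to the column sums, their result gives $dk$ for every $k$. The first bound independent of $k$ and $n$ was $40d^5$, found by Oertel, Paat, and Weismantel \cite{OPW} in their work on block-structured integer programs. B\'ar\'any \cite{Bmat} made the dependence on $d$ linear.

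\begin{theorem}[B\'ar\'any]\label{th:old}
Every $A\in\A(K)$ with $\sigma_n(A)=0$ has a row-permuted copy $C$ with $\|\sigma_m(C)\|\le\min\{dk,4d-2\}$ for all $m\in[n]$.
\end{theorem}

As far as we know this is the best bound in the literature; see for instance the account in \cite{RW}. Its proof has three ingredients. A theorem of B\'ar\'any and Grinberg \cite{BG} provides signs for which all signed partial sums of a sequence have norm at most $2d-1$. A transference argument, adapted from Chobanyan \cite{Chob}, turns signs into permutations at the cost of a factor $2$. The term $dk$ comes separately from \cite{GS}.

\medskip
We prove the following theorem without quoting any of these results. Since $2d\le 4d-2$, it contains Theorem~\ref{th:old}.

\begin{theorem}\label{th:main}
Every $A\in\A(K)$ with $\sigma_n(A)=0$ has a row-permuted copy $C$ with
\[
\|\sigma_m(C)\|\le\min\{dk,2d\}\quad\mbox{for all } m\in[n].
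\]
\end{theorem}

The method descends from Grinberg and Sevastyanov \cite{GS}, who build a chain of nested sets by repeatedly scaling down a system of weights and making it sparse. Their sets have exactly the required size, and the total weight falls short of this size by $d$. Allowing such a shortfall in every row costs $dk$. We do the opposite: every row has exactly the required weight, and the sets are allowed to be too large. Because the row weights are integers, the excess is at most $d$ in all rows together.

The count of fractional weights behind this is a standard one of Shapley--Folkman type; compare \cite{BG,Bpow,AB}. A close earlier result is the theorem of \cite{OPW} that a single prescribed partial sum can be made to have norm at most $d$. The nesting is what allows us to treat all $m$ at once.

\medskip
Sections~\ref{sec:prep} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:example} shows that $2d$ is within a factor of two of the truth, and the last two sections comment on non-symmetric bodies and on the transference inequality of \cite{Bmat}.

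\section{Preparations}\label{sec:prep}

Let $A\in\A(K)$ and $m\in[n]$. An {\sl $m$-weighting} of $A$ is a $k\times n$ matrix $X=\{x_i^j\}$ of numbers in $[0,1]$ such that
\[
\sum_{i=1}^n x_i^j=m\ \mbox{ for every } j\in[k],
\qquad\mbox{and}\qquad
\sum_{j=1}^k\sum_{i=1}^n x_i^ja_i^j=0.
\]
Its support, $\supp X$, is the set of positions where $x_i^j>0$. An entry is {\sl fractional} if it is neither $0$ nor $1$.

\begin{lemma}\label{l:sparse}
For every $m$-weighting $X$ there is an $m$-weighting $Y$ with $\supp Y\subseteq\supp X$ and $|\supp Y|\le km+d$.
\end{lemma}

\begin{proof}
Among the $m$-weightings supported in $\supp X$, choose $Y$ with the fewest fractional entries. Say there are $f$ of them, and they occupy $r$ rows.

We claim that $f\le r+d$. Consider the real $k\times n$ matrices $Z=\{z_i^j\}$ that vanish outside these $f$ positions, have zero row sums, and satisfy $\sum_{j,i}z_i^ja_i^j=0$. They are the solutions of $r+d$ homogeneous linear equations in $f$ unknowns, so if $f>r+d$ there is a solution $Z\ne0$. Increase $t$ from $0$ until one of the $f$ fractional entries of $Y+tZ$ first reaches $0$ or $1$. The result is an $m$-weighting supported in $\supp X$ with fewer fractional entries than $Y$, a contradiction.

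Every row of $Y$ sums to the integer $m$, so it contains at most $m$ ones, and at most $m-1$ ones if it has a fractional entry. Hence $|\supp Y|\le (km-r)+f\le km+d$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Since $\sigma_n(A)=0$, the all-ones matrix $X_n$ is an $n$-weighting. For $m=n-1,\ldots,1$ in turn, let $X_m$ be obtained by applying Lemma~\ref{l:sparse} to the $m$-weighting $\frac m{m+1}X_{m+1}$. Then
\[
\supp X_1\subseteq\supp X_2\subseteq\ldots\subseteq\supp X_n
\qquad\mbox{and}\qquad |\supp X_m|\le km+d.
\]
In each row of $A$ list first the entries whose positions lie in $\supp X_1$, then the remaining ones in $\supp X_2$, and so on. This defines $C=\{c_i^j\}$. Permute the rows of each $X_m$ in the same way, so that $X_m$ becomes an $m$-weighting of $C$.

\medskip
Now the positive entries of $X_m$ form an initial segment of each row. This segment has length at least $m$, because the entries are at most $1$ and add up to $m$. So $\supp X_m$ contains all $km$ positions of the first $m$ columns, and consequently
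\begin{equation}\label{eq:key}
X_m \mbox{ has at most $d$ positive entries to the right of column $m$.}
\end{equation}
Both bounds follow from this.

\medskip
For the bound $2d$, write $X_m=\{x_i^j\}$ and subtract $\sum_{j,i}x_i^jc_i^j=0$ from $\sigma_m(C)$:
\begin{equation}\label{eq:diff}
\sigma_m(C)=\sum_{j=1}^k\sum_{i\le m}(1-x_i^j)c_i^j-\sum_{j=1}^k\sum_{i>m}x_i^jc_i^j.
\end{equation}
The coefficients in each double sum are non-negative. In the second one they add up to some $w\le d$, by \eqref{eq:key}. In the first one they add up to $km-(km-w)=w$ as well. Thus $\|\sigma_m(C)\|\le 2w\le 2d$.

\medskip
The bound $dk$ is trivial for $m\le d$. For $m>d$ write $X_{m-d}=\{y_i^j\}$. By \eqref{eq:key} its initial segments have length at most $(m-d)+d=m$, so
\begin{equation}\label{eq:dk}
\sigma_m(C)=\sum_{j=1}^k\sum_{i\le m}(1-y_i^j)c_i^j.
\end{equation}
Here the coefficients are non-negative and add up to $km-k(m-d)=dk$. Thus $\|\sigma_m(C)\|\le dk$.\qed

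\section{An example giving a lower bound}\label{sec:example}

Take the $\ell_1$ norm, let $k\ge d$, and let $n$ be even. For $j\in[d]$ let row $j$ of $A$ be $e_j,-e_j,\ldots,e_j,-e_j$, where $e_1,\ldots,e_d$ is the standard basis, and let the other rows be zero. Then $\sigma_n(A)=0$, and every row-permuted copy $C$ has $\sigma_1(C)=\pm e_1\pm\ldots\pm e_d$, a vector of norm $d$.

\medskip
This is the usual example for sums with signs; the example in \cite{Bmat} gives $d/2$. So the least bound that is valid for all norms on $\R^d$ and all $k,n$ lies between $d$ and $2d$.

\section{Non-symmetric bodies}\label{sec:nonsym}

The construction of $C$ makes no use of the norm. Let $K$ be any convex set containing the entries of $A$, and assume $\sigma_n(A)=0$, so that $0\in K$. Then \eqref{eq:diff} and \eqref{eq:dk}, with the trivial case $m\le d$, show that
\[
\sigma_m(C)\in d(K-K)\quad\mbox{and}\quad\sigma_m(C)\in dkK\qquad\mbox{for all } m\in[n].
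\]
For $k=1$ the second inclusion is the theorem of Grinberg and Sevastyanov. In the first one, $d(K-K)$ cannot be replaced by $q(d)K$ for any polynomial $q$, by the example in \cite[Section 5]{Bmat}.

\section{A remark on transference}\label{sec:transf}

Let $V(K)$ be the least number such that the entries of any $B\in\A(K)$ can be multiplied by signs so that all partial sums of the signed matrix have norm at most $V(K)$. On the way to Theorem~\ref{th:old}, B\'ar\'any shows that every $A\in\A(K)$ with $\sigma_n(A)=0$ has a row-permuted copy whose partial sums have norm at most $2V(K)$. We have not needed this inequality, but it remains useful for norms with small $V(K)$. For completeness we include a proof. It is the argument of \cite{Chob,Bmat} in condensed form, and we claim no novelty for it.

\medskip
Choose the copy $C$ that minimizes $u=\max_m\|\sigma_m(C)\|$, and put $p=\lfloor n/2\rfloor$. Choose signs as above for the matrix with entries $\frac12(c_{2i-1}^j-c_{2i}^j)\in K$, $i\in[p]$, padded with zero columns. Exchange $c_{2i-1}^j$ and $c_{2i}^j$ wherever the sign is negative; this changes no $\sigma_{2m}(C)$. For $0\le m\le p$ let $P_m$ be the sum of the entries in the first $m$ odd-numbered columns of the new matrix, and $Q_m$ the same for the even-numbered columns. Then $\|P_m+Q_m\|\le u$ and $\|P_m-Q_m\|\le 2V(K)$, so $P_m$ and $Q_m$ have norm at most $u/2+V(K)$.

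Now list the odd-numbered columns in increasing order, followed by the even-numbered ones in decreasing order. The $m$th partial sum of this copy is $P_m$ if $m\le p$, and $-Q_{n-m}$ if $m>p$. The minimality of $u$ gives $u\le u/2+V(K)$, that is, $u\le 2V(K)$.

\begin{thebibliography}{9}

\bibitem{AB} G. Ambrus and R. Bozzai, Colorful vector balancing, {\sl Mathematika} {\bf 70} (2024), no.~4; arXiv:2302.10865.

\bibitem{Bpow} I. B\'ar\'any, On the power of linear dependencies, in: {\sl Building Bridges}, Bolyai Soc. Math. Stud. {\bf 19}, Springer, 2008, 31--45.

\bibitem{Bmat} I. B\'ar\'any, A matrix version of the Steinitz lemma, {\sl J. Reine Angew. Math.} (2024); arXiv:2308.10102.

\bibitem{BG} I. B\'ar\'any and V. S. Grinberg, On some combinatorial questions in finite-dimensional spaces, {\sl Linear Algebra Appl.} {\bf 41} (1981), 1--9.

\bibitem{Chob} S. Chobanyan, Convergence a.s. of rearranged random series in Banach space and associated inequalities, in: {\sl Probability in Banach Spaces 9}, Birkh\"auser, 1994, 3--29.

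\bibitem{GS} V. S. Grinberg and S. V. Sevastyanov, Value of the Steinitz constant, {\sl Funct. Anal. Appl.} {\bf 14} (1980), 125--126.

\bibitem{OPW} T. Oertel, J. Paat, and R. Weismantel, A colorful Steinitz Lemma with application to block-structured integer programs, {\sl Math. Program.} {\bf 204} (2024), 677--702.

\bibitem{RW} M. Russo and J. Wei, The online Steinitz problem, arXiv:2610.16715 (2026).

\bibitem{Stein} E. Steinitz, Bedingt konvergente Reihen und konvexe Systeme, {\sl J. Reine Angew. Math.} {\bf 143} (1913), 128--175.

\end{thebibliography}

\end{document}
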